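# Lorentz symmetry is broken in every infravacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known proofs that soft photons break Lorentz symmetry assume that the photon cloud is coherent, or that the flux at spacelike infinity has bounded fluctuations. Infravacuum representations satisfy neither assumption, and it has been open whether they can restore the symmetry. We prove that every factorial, positive-energy, Lorentz-invariant representation of the free Maxwell field is a multiple of the Fock representation. We prove the analogous statement for a single lightcone. We then show that, in the asymptotic description of QED, no background makes a sector of nonzero charge Lorentz covariant. The last two results extend to arbitrary finite-energy states the idea of Cadamuro and Dybalski that an infrared singularity can be placed in the backward lightcone.

## 1. The problem and the results

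### 1.1 Previous work

The free Maxwell field has many non-Fock representations of positive energy, describing clouds of infinitely many soft photons. They include coherent representations [Ro], representations of types II and III [BD], and the *infravacua* of Kraus, Polley and Reents [KPR]. In an infravacuum the background fluctuates so strongly that adding bremsstrahlung does not change the sector. Two questions arise.

1. Can a sector containing infinitely many soft photons be Lorentz invariant?
2. Can a suitable background restore Lorentz symmetry in charged sectors?

The best previous results known to me are these.

* Fröhlich, Morchio and Strocchi [FMS] proved that Lorentz symmetry is broken in charged sectors with generalized coherent photon representations.
* Buchholz [Bu86] derived the breaking from Gauss' law, assuming that the field at spacelike infinity has a limit and bounded fluctuations.
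* Covariance of special Gaussian representations was studied in [PRS]. I claim no novelty for coherent or pure Gaussian states.
* Prabhu, Satishchandran and Wald [PSW] argued that Gaussian superpositions of memory sectors cannot have both well-defined energy and angular momentum. Covariant non-Fock representations were constructed in [PS], but they have a nontrivial centre.

None of these results covers a general background. The review [DD] treats covariance as a live possibility for infravacua: since the flux does not exist, "we may assume that $\pi$ is covariant under Poincaré transformations". Herdegen [He] points to a tension between covariance and positive energy.

We answer both questions negatively, the second within the asymptotic description recalled in §1.3. We assume nothing about the form of the cloud or the existence of the flux.

### 1.2 Setting

The signature is $(+,-,-,-)$, $u=(1,0,0,0)$, and $G$ is the proper orthochronous Lorentz group. A *velocity* is a point of $Gu$. Photon momenta are written $k=\rho(1,n)$ with $\rho>0$ and $n\in S^2$.

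The one-photon space $\mathfrak h$ consists of functions $f(k)\in\mathbb C^4$ with $k\cdot f(k)=0$, modulo multiples of $k$. Its norm and Lorentz action are
$$\|f\|^2=\int|f|^2\rho\,d\rho\,dn,\qquad |f|^2=-\bar f\cdot f,\qquad (\Lambda f)(k)=\Lambda f(\Lambda^{-1}k).$$
Let $D=\{f\in\mathfrak h:\rho^{-1/2}f\in\mathfrak h\}$, with the graph norm $\|\cdot\|_D$. Let $\mathfrak W$ be the Weyl algebra over $D$:
$$W(f)W(g)=e^{-i\operatorname{Im}\langle f,g\rangle}W(f+g).$$
It carries the automorphisms $\alpha_\Lambda W(f)=W(\Lambda f)$ and $\alpha_tW(f)=W(e^{it\rho}f)$. In regular representations we write $W(f)=e^{i\phi(f)}$ with $\phi=a+a^*$. The Fock representation is $\pi_0$, and $\approx$ denotes quasi-equivalence.

For open $\mathcal O\subset\mathbb R^4$, let $L(\mathcal O)\subset D$ consist of the functions
$$f^\mu(k)=ik_\nu\int e^{ik\cdot x}h^{\mu\nu}(x)\,dx,$$
where $h\in C_c^\infty(\mathcal O)$ is real and antisymmetric. These generate the local algebras of the Maxwell field. For the forward and backward lightcones $V_\pm$, let $D_\pm$ be the closure of $L(V_\pm)$ in $D$, and let $\mathfrak W_\pm$ be the Weyl algebra over $D_\pm$. By Huygens' principle, $\mathfrak W_+$ and $\mathfrak W_-$ commute.

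For any state $\omega$ put
$$\omega(\phi(f)^2)=\sup_{t\ne0}\frac{2-2\operatorname{Re}\omega(W(tf))}{t^2},\qquad \nu_\omega(f)=\frac{\omega(\phi(f)^2)+\omega(\phi(if)^2)}4-\frac{\|f\|^2}2 .$$
Thus $\nu_\omega(f)$ is the expectation of $a^*(f)a(f)$. The *energy* of $\omega$ is
$$E(\omega)=\sup\sum_i\nu_\omega(f_i),$$
where the supremum is over finite families in $D$ with $\rho^{-1/2}f_i$ orthonormal. For Fock states this is the expectation of $H_0=d\Gamma(\rho)$.

A representation has *positive energy* if its finite-energy unit vectors are total. Section 6 derives this property from the usual spectrum condition.

An element of $G$ is *loxodromic* if it is conjugate to a nontrivial boost times a rotation about the boost axis. **Throughout, $\Gamma\subset G$ is any subgroup containing two loxodromic elements $\Lambda_1,\Lambda_2$ with no common fixed null direction.** Examples are $G$ itself and the group generated by two boosts along different axes.

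### 1.3 Results

**Theorem A.** *Let $\pi$ be a factorial positive-energy representation with $\pi\circ\alpha_\Lambda\approx\pi$ for all $\Lambda\in\Gamma$. Then $\pi$ is a multiple of $\pi_0$.*

**Theorem B.** *Let $\pi$ have positive energy. Suppose that $\pi|_{\mathfrak W_+}$ is factorial and that $\pi\circ\alpha_\Lambda|_{\mathfrak W_+}\approx\pi|_{\mathfrak W_+}$ for all $\Lambda\in\Gamma$. Then $\pi$ is lightcone normal, that is, $\pi|_{\mathfrak W_+}\approx\pi_0|_{\mathfrak W_+}$. The same holds for $\mathfrak W_-$.*

For charged sectors, let $\mathfrak t$ be the real Hilbert space of $L^2$ tangent vector fields on $S^2$, with inner product $(\cdot,\cdot)$. We regard $y\in\mathfrak t$ as the function $y(k)=(0,y(n))/\rho$ modulo $k$, so that $G$ acts on $\mathfrak t$. With $\chi=1_{\{\rho\le1\}}$, define
$$\beta_yW(f)=e^{2i\operatorname{Re}\langle\chi y,f\rangle}W(f),\qquad b_v(k)=\frac v{k\cdot v}-\frac u{k\cdot u}\in\mathfrak t .$$

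In the asymptotic description of QED [KPR, FMS], a finite configuration $z=(q_i,v_i)$ of charges and velocities in a background $\pi$ is accompanied by the photon representation
$$\pi_z=\pi\circ\beta_{\sum_i q_ib_{v_i}}.$$
Normalization constants are absorbed in the $q_i$. Lorentz covariance requires $\pi_{\Lambda z}\circ\alpha_\Lambda\approx\pi_z$, where $\Lambda z=(q_i,\Lambda v_i)$.

**Theorem C.** *Let $\pi$ be any factorial positive-energy representation. Suppose that, for some configuration $z$, we have $\pi_{\Lambda z}\circ\alpha_\Lambda\approx\pi_z$ for all $\Lambda\in\Gamma$. Then $\sum_i q_i=0$ and $\pi$ is a multiple of $\pi_0$.*

**Corollary D.** *The vacuum representation is the only irreducible, locally normal, Poincaré covariant representation of the free Maxwell net that satisfies the spectrum condition.*

The next corollary applies to interacting theories. For asymptotic photon fields in that setting, see [Bu82].

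**Corollary E.** *Let a net of local algebras $\mathfrak B(\mathcal O)$ generate a factor $\mathcal R$. Suppose that its incoming photon field is a positive-energy representation $\pi^{\rm in}:\mathfrak W\to\mathcal R$ obeying Huygens' principle: $\pi^{\rm in}(\alpha_t\mathfrak W_+)$ commutes with $\mathfrak B(\mathcal O)$ whenever $\mathcal O\subset V_-+tu$. If $\Gamma$ is unitarily implemented in $\pi^{\rm in}$, then $\pi^{\rm in}$ is lightcone normal.*

### 1.4 The idea taken from Cadamuro and Dybalski

In [CD] the coherent cloud of an electron is multiplied by a function analytic in a half-plane. This moves its infrared singularity into $V_-$, where Huygens' principle hides it from $V_+$.

We use such a causal multiplier on arbitrary finite-energy states. It lets us complete any such state on $V_+$ by a mirror image in $V_-$, at no more than twice the energy (Theorem 5). The completion inherits the Lorentz symmetries of the lightcone class, which reduces Theorem B to Theorem A. Theorem C combines both theorems with the original lemma of [CD]. Theorem A uses central sequences, as does the converse half of the criterion in [CD].

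## 2. Preliminaries

The energy is a supremum of weak\* continuous functions, so it is lower semicontinuous.

Suppose $E(\omega)<\infty$. Then $\omega$ is regular and
$$\nu_\omega(f)=\|a(f)\Omega_\omega\|^2=\langle\rho^{-1/2}f,T_\omega\rho^{-1/2}f\rangle,\qquad T_\omega\ge0,\quad\operatorname{Tr}T_\omega=E(\omega).\tag{1}$$
Consequently
$$\|(W(f)-1)\Omega_\omega\|\le\|\phi(f)\Omega_\omega\|\le(2E(\omega)^{1/2}+1)\|f\|_D.\tag{2}$$
Hence positive-energy representations are strongly continuous on $D$.

Let $D_c$ consist of the functions supported in some *shell* $\varepsilon\le\rho\le1/\varepsilon$. The vectors $W(g)\Omega_\omega$ with $g\in D_c$ are total and have finite energy. So the GNS representation of $\omega$ has positive energy.

We use two standard facts.

* A regular state with finite expected particle number is normal in the Fock representation [BrR, Theorem 5.2.14].
* If a unitary group with positive generator normalizes an abelian von Neumann algebra, it acts trivially on that algebra. This follows from the Borchers–Arveson theorem [BrR, Theorem 3.2.46].

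Let $\pi$ have positive energy and put $M=\pi(\mathfrak W)''$. Let $M_{\ge\varepsilon}$ and $M_{<\varepsilon}$ be the von Neumann algebras generated by the test functions supported in $\rho\ge\varepsilon$ and in $\rho<\varepsilon$.

**Lemma 1.**

(a) *$M_{\ge\varepsilon}$ acts as a multiple of its Fock representation. An element of $M$ commuting with every $M_{\geq\varepsilon}$ is central. The centre of $M$ is $\bigcap_\varepsilon M_{<\varepsilon}$.*

(b) *The photon momenta have a joint spectral measure in $M$. It lives on configurations $X$ of momenta with $H(X):=\sum_{k\in X}\rho<\infty$. The group $e^{itH(X)}$ implements $\alpha_t$.*

(c) *If $\pi\circ\alpha_\Lambda\approx\pi$, the normal extension of $\alpha_\Lambda$ to $M$ sends each bounded Borel function $F(X)$ to $F(\Lambda^{-1}X)$.*

*Proof.* By (1), a state of energy $E$ has expected photon number at most $E/\varepsilon$ in $\rho\ge\varepsilon$. This gives the first claim. So $M_{\ge\varepsilon}$ is a type I factor and $M\cong M_{\ge\varepsilon}\bar\otimes M_{<\varepsilon}$. By (2), the algebras $M_{\ge\varepsilon}$ generate $M$. This proves (a).

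On Fock space the photon momenta above $\varepsilon$ have a joint spectral measure. These measures are consistent as $\varepsilon\downarrow0$, and Kolmogorov's theorem gives the measure of $X$. In a finite-energy vector $H(X)$ has finite expectation, so it is finite almost everywhere.

The claims about $\alpha_t$ and $\alpha_\Lambda$ hold in each $M_{\ge\varepsilon}$ by the Fock space formulas. They extend by normality. ∎

In the gauge $f^0=0$, write $f(\rho,n)=\int e^{i\rho\tau}F(\tau,n)\,d\tau$ with $F$ real. This identifies $D$ with the Sobolev space $H^{1/2}(\mathbb R;\mathfrak t)$. Complex conjugation of $f$ corresponds to $\tau\mapsto-\tau$.

**Lemma 2.** *$D_\pm$ consists of the $F$ supported in $\pm\tau\ge0$, and $D_++D_-$ is dense in $D$.*

*Proof.* On $V_+$ we have $x^0-n\cdot\mathbf x>0$, so elements of $L(V_+)$ have the stated support.

Conversely, let $Y\in H^{-1/2}(\mathbb R;\mathfrak t)$ annihilate $L(V_+)$. Using electric test functions, we get
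$$\int(\partial_\tau Y)(x^0-n\cdot\mathbf x,n)\,dn=0\quad\text{on }V_+.$$
This identity survives mollification of $Y$ over slightly later times. We may therefore assume that all $\tau$-derivatives of $Y$ lie in $L^2$.

Differentiating at $\mathbf x=0$ gives
$$\partial_\tau^{|\gamma|+1}\int n^\gamma Y(\tau,n)\,dn=0\qquad(\tau>0)$$
for every multi-index $\gamma$. Each moment is thus a square-integrable polynomial on $(0,\infty)$, and so is zero. Hence $Y=0$ for $\tau>0$.

By Hahn–Banach, $D_+$ contains $C_c^\infty((0,\infty);\mathfrak t)$, which is dense in the stated space. The argument for $D_-$ is the same.

Finally, a functional annihilating both spaces is supported at $\tau=0$. No nonzero such distribution lies in $H^{-1/2}$. ∎

**Lemma 3.** *Let $\pi$ have positive energy. The centre of $\pi(\alpha_t\mathfrak W_\pm)''$ does not depend on $t$, and it is contained in the centre of $M$.*

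*Proof.* Let $Z$ be self-adjoint and central in $\pi(\mathfrak W_\pm)''$, and put $Z_t=e^{itH}Ze^{-itH}$. For $\pm t\ge0$, $Z_t$ lies in $\pi(\mathfrak W_\pm)''$ and so commutes with $Z$. Hence the $Z_t$, $t\in\mathbb R$, generate an invariant abelian algebra. By Borchers–Arveson, $Z_t=Z$. The second claim follows because the translates of $D_\pm$ have dense union in $D$. ∎

## 3. Proof of Theorem A

We show that an infinite photon cloud distinguishes between inertial frames. The use of weights near a critical exponent is borrowed from Patterson's construction of measures on limit sets [Pa].

**Step 1: four frames.** If $\Lambda$ is a boost of rapidity $r$ along the third axis times a rotation about it, then
$$(k\cdot\Lambda^mu)(k\cdot\Lambda^{-m}u)=\rho^2\bigl(1+(n_1^2+n_2^2)\sinh^2mr\bigr).$$
For fixed velocities $v,w$, the ratio $k\cdot w/k\cdot v$ is bounded above and below on the light cone. After conjugation we therefore have, for $j=1,2$,
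$$(k\cdot\Lambda_j^mu)(k\cdot\Lambda_j^{-m}u)\ge c\rho^2\bigl(1+\vartheta_j(n)\sinh^2mr_j\bigr).$$
Here $c,r_j>0$, and $\vartheta_j\ge0$ is continuous and vanishes only at the fixed directions of $\Lambda_j$.

Since $\vartheta_1+\vartheta_2$ has a positive minimum, the product of the two lower bounds, divided by $\rho^4$, tends to infinity uniformly in $k$. Replace $\Lambda_1,\Lambda_2$ by high powers. With $\mathcal V=\{\Lambda_1^{\pm1}u,\Lambda_2^{\pm1}u\}$ and $\ell_v(k)=\log(k\cdot v/k\cdot u)$, we then have
$$\sum_{v\in\mathcal V}\ell_v(k)\ge1\quad\text{for all }k.\tag{3}$$
Choose $R$ with $|\ell_v|\le R$ for all $v\in\mathcal V$, and put $\eta=1/(8R)$.

**Step 2: weights.** By Lemma 1(a) and factoriality, any event that is unaffected by finite changes of $X$ has spectral projection $0$ or $1$.

Suppose that $X$ is finite almost everywhere. For some $\varepsilon$, the projection onto "no photons below $\varepsilon$" is then nonzero. It commutes with $M_{\ge\varepsilon}$, so its range contains a vector with no photons at all. This vector is a Fock vacuum. A factorial representation containing $\pi_0$ is a multiple of $\pi_0$, as required.

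Assume from now on that $X$ is infinite almost everywhere. The exponent
$$\delta=\inf\Bigl\{s>0:\sum_{k\in X}\rho^s<\infty\Bigr\}\in[0,1]$$
is unaffected by finite changes, so it is constant. Define functions $g_m$ on $(0,\infty)$ and numbers $s_m\in(0,1]$ as follows.

* If $\delta=0$, put $s_m=1/m$ and $g_m(t)=t^{1/m}$.
* If $\delta>0$, choose $s$ with $s<\delta<(1+\eta)s$. Put $s_m=s$ and $g_m(t)=t^s\min(1,mt)^{\eta s}$.

In both cases
$$g_m(t)\le\max(1,t),\qquad s_m\le\frac{d\log g_m}{d\log t}\le(1+\eta)s_m.\tag{4}$$
For each velocity $v$, the sums
$$S_m(v)=\sum_{k\in X}g_m(k\cdot v)$$
are almost everywhere finite and positive. By Fatou's lemma they tend to infinity as $m\to\infty$.

**Step 3: a central sequence.** For velocities $v,w$ set
$$C_m(v,w)=\frac1{s_m}\log\frac{S_m(w)}{S_m(v)} .$$
The quotient $S_m(w)/S_m(v)$ is the average of the ratios $g_m(k\cdot w)/g_m(k\cdot v)$ with weights $g_m(k\cdot v)/S_m(v)$. By (4), these ratios lie in $[e^{-Ks_m},e^{Ks_m}]$, where $K$ is independent of $m$ and $k$. So $C_m(v,w)$ is an element of $M$ of norm at most $K$.

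Fix $\varepsilon>0$ and delete from both sums the finitely many photons with $\rho\ge\varepsilon$. Their total weight $p_m$ tends to zero almost everywhere, by (4) and because $S_m(v)\to\infty$. The deletion changes the average by at most $2p_m\sinh(Ks_m)$. It therefore changes $C_m(v,w)$ by at most a constant times $p_m$.

By dominated convergence, $C_m(v,w)$ differs from an operator commuting with $M_{\ge\varepsilon}$ by a term tending strongly to zero. Its weak limit along a fixed free ultrafilter is therefore central, by Lemma 1(a). So this limit is a real number $C(v,w)$.

Clearly $C(v,w)=-C(w,v)$. For $\Lambda\in\Gamma$, Lemma 1(c) gives $\alpha_\Lambda C_m(v,w)=C_m(\Lambda v,\Lambda w)$. By normality, $C(\Lambda v,\Lambda w)=C(v,w)$. Hence
$$C(u,\Lambda^{-1}u)=C(\Lambda u,u)=-C(u,\Lambda u),$$
and so
$$\sum_{v\in\mathcal V}C(u,v)=0.\tag{5}$$

**Step 4: the contradiction.** Jensen's inequality and (4) give, for $v\in\mathcal V$,
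$$C_m(u,v)\ge\sum_{k\in X}\frac{g_m(k\cdot u)}{S_m(u)}\bigl(\ell_v(k)-\eta R\bigr).$$
Summing over $\mathcal V$ and using (3), we get $\sum_vC_m(u,v)\ge1-4\eta R=\tfrac12$. This contradicts (5). ∎

The proof does not use the helicity of the photon. It applies equally to massless scalars and gravitons.

## 4. The mirror image in the backward lightcone

By Lemma 2, $N_0=\pi_0(\mathfrak W_+)''$ is the half-line algebra of a family of free chiral currents. Its modular data are well known [HL, Bo]. The vacuum $\Omega$ is cyclic and separating, the modular group acts by dilations, and
$$\Delta^{is}H_0\Delta^{-is}=e^{-2\pi s}H_0,\qquad JH_0J=H_0,\qquad JW(f)J=W(\bar f).$$
Let $\theta$ be the antilinear automorphism $W(f)\mapsto W(\bar f)$ of $\mathfrak W$. It exchanges $\mathfrak W_+$ and $\mathfrak W_-$, commutes with every $\alpha_\Lambda$, and preserves the energy.

We use the standard properties of natural cones [BrR, §2.5.4]. The next lemma is modelled on the reflection inequality of [KLS] and on the theory of noncommutative Dirichlet forms [Ci].

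**Lemma 4.** *Let $\omega$ be a normal state on Fock space, and let $\xi$ be the natural-cone vector representing $\omega|_{N_0}$. Then $\langle\xi,H_0\xi\rangle\le2E(\omega)$.*

*Proof.* For $x\in N_0$ and $t\ge0$ we have $\alpha_t(x)\in N_0$ and
$$\Delta^{is}\alpha_t(x)\Omega=\exp(ite^{-2\pi s}H_0)\,\Delta^{is}x\Omega .$$
Both sides continue analytically to the strip $-\frac14\le\operatorname{Im}s\le0$. At $s=-i/4$ this gives
$$e^{-tH_0}\Delta^{1/4}x\Omega=\Delta^{1/4}\alpha_t(x)\Omega.\tag{6}$$
The natural cone $\mathcal P_m$ of $N_0\otimes M_{m+1}(\mathbb C)$ is the closure of the set of matrices $[\Delta^{1/4}x_{ij}\Omega]$ with $[x_{ij}]\ge0$. By (6), $e^{-tH_0}$, acting entrywise, preserves $\mathcal P_m$.

First let $\omega=\sum_{i=1}^m\langle\psi_i,\cdot\,\psi_i\rangle$; its normalization plays no role. With matrix units $e_{ij}$, $0\le i,j\le m$, put
$$\Psi=\sum_{i=1}^m(\psi_i\otimes e_{0i}+J\psi_i\otimes e_{i0}).$$
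This vector is fixed by the modular conjugation. It therefore has a unique decomposition $\Psi=\Psi_+-\Psi_-$ into orthogonal vectors of $\mathcal P_m$. Put $|\Psi|=\Psi_++\Psi_-$. The vectors $\Psi_\pm$ have orthogonal supports, so $\Psi$ and $|\Psi|$ induce the same functional on $N_0\otimes M_{m+1}(\mathbb C)$.

Conjugation by $\operatorname{diag}(1,-1,\dots,-1)$ preserves $\mathcal P_m$ and sends $\Psi$ to $-\Psi$. It therefore fixes $|\Psi|$, whose $(0,i)$ entries must vanish for $i\geq1$. The $(0,0)$ entry of $|\Psi|$ lies in the natural cone of $N_0$. Evaluating on $N_0\otimes e_{00}$ shows that this entry represents $\omega|_{N_0}$, so it equals $\xi$.

By self-duality of the cone,
$$\langle|\Psi|,e^{-tH_0}|\Psi|\rangle-\langle\Psi,e^{-tH_0}\Psi\rangle=4\langle\Psi_+,e^{-tH_0}\Psi_-\rangle\ge0 .$$
The vectors $\Psi$ and $|\Psi|$ have equal norms. Dividing by $t$ and letting $t\downarrow0$, we obtain
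$$\langle\xi,H_0\xi\rangle\le\langle|\Psi|,H_0|\Psi|\rangle\le\langle\Psi,H_0\Psi\rangle=2\sum_i\langle\psi_i,H_0\psi_i\rangle .$$

For general $\omega$, truncate its density matrix. The cone vectors converge in norm by the Powers–Størmer–Araki inequality, and the energy form is lower semicontinuous. ∎

Let $\omega$ be a state on a C\*-algebra, represented by a natural-cone vector $\xi$. Put $s_\omega(x,y)=\langle\xi,JxJy\xi\rangle$. We use the following maximum principle of Pusz and Woronowicz [PW]. For the version that includes non-faithful states, see [Ya, §§1, 3].

> The form $s_\omega$ is the largest positive sesquilinear form $\gamma$ satisfying $|\gamma(x,y)|^2\le\omega(x^*x)\,\omega(yy^*)$.

The next theorem says that the canonical purification [Wo] of a lightcone state is again a finite-energy state of the Maxwell field.

**Theorem 5.** *Let $E(\omega)<\infty$. Let $\pi_+$ be the GNS representation of $\omega|_{\mathfrak W_+}$. Put $N=\pi_+(\mathfrak W_+)''$ in standard form, with conjugation $J_N$ and with cone vector $\xi$ representing $\omega$. Then there is a positive-energy representation $\tilde\pi$ of $\mathfrak W$ on $L^2(N)$ such that*
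$$\tilde\pi(x)=\pi_+(x),\qquad\tilde\pi(\theta x)=J_N\pi_+(x)J_N\qquad(x\in\mathfrak W_+).$$
*The vector $\xi$ has energy at most $2E(\omega)$, and $\tilde\pi(\mathfrak W)'$ is the centre of $N$.*

*Proof.* Consider the causal infrared filter
$$c_\varepsilon(\rho)=\frac\rho{\rho+i\varepsilon}=1-\varepsilon\int_0^\infty e^{-\varepsilon t}e^{it\rho}\,dt.\tag{7}$$
It involves only translations to the future, so $c_\varepsilon D_+\subset D_+$. Also $|c_\varepsilon|\le1$, and $c_\varepsilon f\to f$ in $D$ as $\varepsilon\to0$. Define
$$\Phi_\varepsilon W(f)=e^{-(\|f\|^2-\|c_\varepsilon f\|^2)/2}\,W(c_\varepsilon f).$$
This map is the homomorphism $W(f)\mapsto W(c_\varepsilon f)\otimes W((1-|c_\varepsilon|^2)^{1/2}f)$, followed by the vacuum state on the second factor. So it is unital and completely positive. It maps $\mathfrak W_+$ into itself.

The state $\omega_\varepsilon=\omega\circ\Phi_\varepsilon$ satisfies $\nu_{\omega_\varepsilon}(f)=\nu_\omega(c_\varepsilon f)$. By (1), its energy is at most $E(\omega)$. Since $|c_\varepsilon|^2/\rho\le1/(2\varepsilon)$, its expected photon number is finite. It is therefore normal in the Fock representation.

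Let $\xi_\varepsilon$ be the cone vector of $\omega_\varepsilon|_{N_0}$. Let $\tilde\omega$ be a weak\* limit point on $\mathfrak W$ of the vector states of $\xi_\varepsilon$, as $\varepsilon\to0$. Lemma 4 and lower semicontinuity give $E(\tilde\omega)\le2E(\omega)$. For $x,y\in\mathfrak W_+$ put
$$\gamma(x,y)=\tilde\omega(\theta(x)y)=\lim s_{\omega_\varepsilon}(x,y).$$
Here the limit is along the chosen subnet, and all forms $s$ refer to the restrictions to $\mathfrak W_+$.

We claim that $\gamma=s_\omega$. Since $\omega_\varepsilon\to\omega$ pointwise, $\gamma$ satisfies the inequality in the maximum principle. Hence $\gamma\le s_\omega$.

For the converse, the Kadison–Schwarz inequality gives
$$|s_\omega(\Phi_\varepsilon x,\Phi_\varepsilon y)|^2\le\omega_\varepsilon(x^*x)\,\omega_\varepsilon(yy^*).$$
By the maximum principle, $s_\omega(\Phi_\varepsilon x,\Phi_\varepsilon x)\le s_{\omega_\varepsilon}(x,x)$. By (2), $\pi_+(\Phi_\varepsilon x)\to\pi_+(x)$ in the strong\* topology. So $s_\omega\le\gamma$, which proves the claim.

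Let $(\tilde\pi,\tilde\Omega)$ be the GNS representation of $\tilde\omega$. By the claim and Huygens' principle,
$$\tilde\pi(\theta(x)y)\tilde\Omega\longmapsto J_N\pi_+(x)J_N\,\pi_+(y)\xi$$
extends to an isometry. Its domain is dense by Lemma 2 and (2). Its range is dense because $\xi$ has central support $1$. This unitary gives the stated formulas. Finally, $\tilde\pi(\mathfrak W)'=(N\cup N')'=N\cap N'$. ∎

**Proof of Theorem B.** Take a finite-energy vector state $\omega$ of $\pi$. By factoriality, $\pi_+\approx\pi|_{\mathfrak W_+}$. So $N$ is a factor and $\tilde\pi$ is irreducible.

For $\Lambda\in\Gamma$, $\alpha_\Lambda$ extends to an automorphism of $N$. Its canonical unitary implementation commutes with $J_N$. Since $\theta$ commutes with $\alpha_\Lambda$, this unitary implements $\alpha_\Lambda$ on both $\tilde\pi(\mathfrak W_+)$ and $\tilde\pi(\mathfrak W_-)$. By Lemma 2 and continuity, it does so on all of $\tilde\pi(\mathfrak W)$.

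Theorem A now gives $\tilde\pi\cong\pi_0$, and restriction to $\mathfrak W_+$ proves the theorem. The case of $\mathfrak W_-$ follows by applying $\theta$. ∎

**Proof of Corollary E.** By Lemma 3, a central element of $\pi^{\rm in}(\mathfrak W_+)''$ lies in $\pi^{\rm in}(\alpha_t\mathfrak W_+)''$ for every $t$. Every bounded region lies in $V_-+tu$ for large $t$. So this element commutes with all $\mathfrak B(\mathcal O)$. Since it belongs to the factor $\mathcal R$, it is a scalar. Theorem B applies. ∎

## 5. Proof of Theorem C

Put $q=\sum_iq_i$. We have the cocycle identity
$$b_{\Lambda v}=\Lambda b_v+b_{\Lambda u}.\tag{8}$$
The automorphisms $\beta_{\Lambda y}\alpha_\Lambda$ and $\alpha_\Lambda\beta_y$ differ by an inner automorphism, because $(\chi\circ\Lambda-\chi)y\in D$. The hypothesis is therefore equivalent to
$$\pi\circ\gamma_\Lambda\approx\pi,\qquad\gamma_\Lambda:=\beta_{qb_{\Lambda u}}\circ\alpha_\Lambda\qquad(\Lambda\in\Gamma).\tag{9}$$
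It suffices to prove $q=0$, since Theorem A then gives the rest.

**Step 1: $\pi$ is normal on both lightcones.** This step uses the lemma of [CD]. The function $(1\pm i\rho)^{-1}$ is the Fourier transform of a real function supported in $\pm\tau\le0$. By Plancherel's theorem and Lemma 2,
$$\operatorname{Re}\langle(1\pm i\rho)^{-1}y,f\rangle=0\qquad(y\in\mathfrak t,\ f\in D_\pm).$$
The function $w_\pm=(\chi-(1\pm i\rho)^{-1})y$ lies in $D$. Hence $\beta_y=\operatorname{Ad}W(iw_\pm)$ on $\mathfrak W_\pm$.

So (9) implies that the class of $\pi|_{\mathfrak W_\pm}$ is invariant under $\alpha_\Lambda$ for $\Lambda\in\Gamma$. These restrictions are factorial by Lemma 3. By Theorem B they are normal, and therefore
$$g_T\in D_\pm,\ \|g_T\|\to0\quad\Longrightarrow\quad\pi(W(g_T))\to1\ \text{strongly}.\tag{10}$$
Only the norm of $\mathfrak h$ occurs here, not the stronger norm of $D$.

**Step 2: control of fluctuations.** As in the symmetrization trick of probability theory, consider the difference of two copies:
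$$\pi^{\rm d}(W(f))=\pi(W(f/\sqrt2))\otimes\pi(W(-f/\sqrt2)).$$
This representation has positive energy, since products of finite-energy vectors have finite energy.

It is also factorial. Indeed, by Lemma 1(a) applied to $\pi^{\rm d}$, its centre commutes with every $M_{\ge\varepsilon}\bar\otimes M_{\ge\varepsilon}$. So its centre lies in that of $M\bar\otimes M$, which is trivial.

By (9), $\gamma_\Lambda\otimes\gamma_\Lambda$ extends to $M\bar\otimes M$. It sends $\pi^{\rm d}(W(f))$ to $\pi^{\rm d}(W(\Lambda f))$, because the two Coulomb phases cancel. By Theorem A, $\pi^{\rm d}$ is a multiple of $\pi_0$.

Now let $f_T\in D$ with $\|f_T\|\to0$, and put $U_T=\pi(W(f_T))$. Then $U_T\otimes U_T^*\to1$ strongly. Fix a unit vector $\psi$ and set $\lambda_T=\langle\psi,U_T^*\psi\rangle$. The contractions $\lambda_TU_T$ tend to $1$ weakly, hence in the strong\* topology, and $|\lambda_T|\to1$.

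Apply the normal extension of $\gamma_\Lambda$ to $\lambda_TU_T$ and multiply by $(\lambda_TU_T)^*$. The phase from the Weyl relations tends to $1$. We obtain, for $\Lambda\in\Gamma$,
$$e^{2iq\operatorname{Re}\langle\chi b_{\Lambda u},\Lambda f_T\rangle}\,\pi(W(\Lambda f_T-f_T))\to1\quad\text{strongly}.\tag{11}$$

**Step 3: angular test functions.** For $y\in\mathfrak t$, the function $|y(k)|^2$ is homogeneous of degree $-2$. So $\Lambda$ carries the measure $|y|^2dn$ on $S^2$ to $|\Lambda y|^2dn$. In particular, $G$ acts orthogonally on $\mathfrak t$. Define
$$\partial:\mathfrak t\to\mathfrak t\oplus\mathfrak t,\qquad\partial y=(y-\Lambda_1y,\ y-\Lambda_2y).$$

This map is bounded below. Otherwise there are unit vectors $y_m$ with $\partial y_m\to0$. A weak limit point of the measures $|y_m|^2dn$ is then a probability measure invariant under both $\Lambda_1$ and $\Lambda_2$. But a probability measure invariant under a loxodromic map is carried by its two fixed points, and the two fixed sets are disjoint. So $\partial$ has closed range.

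Put $b_j=b_{\Lambda_ju}$. The pair $(b_1,b_2)$ is not in the range of $\partial$. For if $b_1=y-\Lambda_1y$, then (8) gives $b_{\Lambda_1^mu}=y-\Lambda_1^my$, which is bounded in $m$. However, direct integration gives
$$(b_v,b_v)=8\pi(r\coth r-1),\qquad\cosh r=u\cdot v,$$
which is unbounded along $v=\Lambda_1^mu$.

Choose $(\zeta_1,\zeta_2)$ orthogonal to the range of $\partial$ but not to $(b_1,b_2)$, and put $y_j=\Lambda_j^{-1}\zeta_j$. Then
$$y_1+y_2=\zeta_1+\zeta_2,\qquad B:=(b_1,\zeta_1)+(b_2,\zeta_2)\ne0.\tag{12}$$
By scaling, $B$ can be any nonzero real number.

**Step 4: averaging over infrared scales.** With the filter (7), define
$$p_T(\rho)=\frac i{\pi T}\int_{e^{-T}}^1c_\varepsilon(\rho)\frac{d\varepsilon}\varepsilon,\qquad\mu_T(\rho)=2\operatorname{Re}p_T(\rho)=\frac2{\pi T}\int_{e^{-T}}^1\frac{\rho\,d\varepsilon}{\rho^2+\varepsilon^2}.$$
Then
$$0\le\mu_T\le T^{-1}\min(1,\rho^{-1}),\qquad\int_0^\infty\mu_T\,\frac{d\rho}\rho=1 .$$
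The functions $f_{j,T}=\mu_Ty_j$ lie in $D$, and $\|f_{j,T}\|^2\le(y_j,y_j)/T$.

With $\kappa_j(n)=(1,n)\cdot\Lambda_ju$, we have $\Lambda_jf_{j,T}=\mu_T(\kappa_j\rho)\,\zeta_j$. Hence
$$\operatorname{Re}\langle\chi b_j,\Lambda_jf_{j,T}\rangle\to(b_j,\zeta_j)\qquad(T\to\infty).$$
Multiplying the relations (11) for $j=1,2$ gives
$$e^{2iqB}\,\pi(W(g_T))\to1,\qquad g_T:=\sum_j(\Lambda_jf_{j,T}-f_{j,T}).\tag{13}$$

We now split $g_T$ between the two lightcones. By (12), $g_T=g_T^++\overline{g_T^+}$, where
$$g_T^+=\sum_j\bigl(p_T(\kappa_j\rho)-p_T(\rho)\bigr)\zeta_j=\frac1{\pi T}\sum_j\int_1^{1/\kappa_j(n)}i\,(c_\varepsilon-c_{\varepsilon e^{-T}})\,\zeta_j\,\frac{d\varepsilon}\varepsilon.\tag{14}$$
Here we used $c_\varepsilon(\kappa\rho)=c_{\varepsilon/\kappa}(\rho)$.

For $a>a'>0$ and $\zeta\in\mathfrak t$, the function $i(c_a-c_{a'})\zeta$ corresponds to
$$F(\tau,n)=(e^{-a\tau}-e^{-a'\tau})\,1_{\{\tau>0\}}\,\zeta(n).$$
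It therefore lies in $D_+$. Its squared norm in $\mathfrak h$ is
$$(\zeta,\zeta)\int_0^\infty\frac{(a-a')^2\rho\,d\rho}{(\rho^2+a^2)(\rho^2+a'^2)}=(\zeta,\zeta)\,\frac{a-a'}{a+a'}\log\frac a{a'} .$$

In (14) we have $\log(a/a')=T$, and $\varepsilon$ ranges over a fixed compact subinterval of $(0,\infty)$. For each $\varepsilon$, the $n$-dependent limit of integration only multiplies $\zeta_j$ by a function of $n$ with values in $\{0,\pm1\}$. It follows that
$$g_T^+\in D_+,\qquad\overline{g_T^+}\in D_-,\qquad\|g_T^+\|=O(T^{-1/2}).$$

By (10), $\pi(W(g_T))\to1$. Then (13) gives $e^{2iqB}=1$ for every $B\ne0$. Hence $q=0$. ∎

## 6. The spectrum condition

We show that our definition of positive energy covers the usual ones. The first proposition goes back in substance to [BHS]. It applies in particular to the infravacua of [KPR].

**Proposition 6.** *Consider a regular Weyl system over $D_c$ in which $\alpha_t$ is implemented by $e^{itH}$ with $H\ge0$. Suppose that for each shell there is a dense set of vectors $\psi$ with $\|\phi(f)\psi\|\le C_\psi\|f\|$ for all $f$ supported in that shell. Then the system extends to a positive-energy representation of $\mathfrak W$.*

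*Proof.* Fix a shell $K=\{\varepsilon\le\rho\le1/\varepsilon\}$, and call such vectors good. Let $\mathcal H_1$ be the largest subspace on which the modes in $K$ act as a multiple of their Fock representation. It reduces these modes and $H$.

Suppose $\mathcal H_1^\perp\ne0$, and let $E_0$ be the bottom of the spectrum of $H$ there. Good vectors remain good under projection onto $\mathcal H_1^\perp$ and under averaging in time against $L^1$ functions. So $\mathcal H_1^\perp$ contains a good $\psi\neq0$ with spectral support in $[E_0,E_0+\varepsilon/2]$.

For good $\psi'$ and $f$ supported in $K$,
$$\langle\psi',e^{itH}a(f)\psi\rangle=\langle a^*(e^{it\rho}f)\psi',e^{itH}\psi\rangle .$$
Since $f\mapsto a^*(f)\psi'$ is bounded and linear, the right side has only frequencies $\le E_0-\varepsilon/2$. The left side has only frequencies $\geq E_0$. So $a(f)\psi=0$ for all such $f$, which puts $\psi$ in $\mathcal H_1$. This contradiction shows that $\mathcal H_1$ is the whole space.

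Thus $H=H_K\otimes1+1\otimes H'$, where $H_K$ is the Fock energy of the shell. Since $0$ is an eigenvalue of $H_K$, we have $H'\ge0$, and so $H_K\le H$.

For unit vectors in the form domain of $H$, the estimate (2) therefore holds on $D_c$ with $\langle H\rangle$ in place of $E(\omega)$. So the system extends continuously to $D$. Approximating test functions by their restrictions to shells shows that these vectors have energy at most $\langle H\rangle$. ∎

**Proposition 7.** *Let $\pi$ be a locally normal representation of the Weyl algebra over $L=L(\mathbb R^4)$, with translations implemented and satisfying the spectrum condition. Then*
$$\pi(W(f))=Z(f)\,\pi'(W(f))\qquad(f\in L),$$
*where $\pi'$ is a positive-energy representation of $\mathfrak W$. Here $Z$ is a homomorphism into the central unitaries that depends only on $\int h^{\mu\nu}dx$. In other words, $Z$ describes a constant background field.*

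*Proof.* Fix a bounded open region $\mathcal O$. By local normality, the vectors $\psi$ with $\|\phi(f)\psi\|\le C_\psi\|f\|$ on $L(\mathcal O)$ are dense. Taking such vectors for a larger region and averaging them over short times shows that they contain a core for $H$.

For $f\in L(\mathcal O)$, differentiate $e^{itH}W(f)\psi=W(e^{it\rho}f)e^{itH}\psi$ on this core. With $g=i\rho f$ we get
$$0\le W(f)^*HW(f)=H+\phi(g)+\|\rho^{-1/2}g\|^2 .$$
Rescaling $f$ gives $\pm\phi(g)\le\|\rho^{-1/2}g\|(H+1)$. The same bound applies to $i[H,\phi(g)]=\phi(i\rho g)$.

The commutator estimate [GJ, §19.4] states that if $\pm A\le c_1(H+1)$ and $\pm i[H,A]\le c_2(H+1)$, then $\|A(H+1)^{-1}\|\le\mathrm{const}\cdot(c_1+c_2)$. Hence
$$\|\phi(g)(H+1)^{-1}\|\le\mathrm{const}\cdot\|(\rho^{-1/2}+\rho^{1/2})g\|\qquad(g\in i\rho L).$$
The norm on the right is equivalent to that of $H^1(\mathbb R;\mathfrak t)$. The space $i\rho L$ is dense in $H^1$, by the moment argument of Lemma 2.

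So the Weyl system on $i\rho L$ extends continuously to $H^1\supset D_c$. Proposition 6 gives a positive-energy representation $\pi'$ of $\mathfrak W$. It takes values in the von Neumann algebra generated by $\pi$, and it agrees with $\pi$ on $i\rho L$.

By continuity, $\pi(W(f))$ and $\pi'(W(g))$ obey the Weyl commutation relation for all $f\in L$ and $g\in D$. So $Z(f)=\pi(W(f))\pi'(W(f))^*$ is central and multiplicative in $f$. It is also continuous in $h$.

By Borchers–Arveson, the centre is pointwise invariant under timelike translations, hence under all translations. So $Z$ is trivial on differences of translates of $h$. These span a dense subspace of $\{h:\int h\,dx=0\}$. ∎

**Proof of Corollary D.** By irreducibility, $Z(f)=\exp(iF_{\mu\nu}\int h^{\mu\nu}dx)$ for a numerical antisymmetric tensor $F$.

The test functions $R^{-4}h(x/R)$ give vectors $f_R(k)=R^{-1}f(Rk)$, which tend to zero in $D$. So $\pi(W(f_R))\to Z(f)$ as $R\to\infty$. Covariance therefore makes $F$ Lorentz invariant, and hence zero. Thus $\pi$ is the restriction of $\pi'$, and Theorem A applies. ∎

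## 7. Sharpness and scope

None of the three hypotheses of Theorem A can be dropped.

* **Factoriality.** For any positive-energy $\pi$, the direct integral $\int_G^\oplus\pi\circ\alpha_\Lambda\,d\Lambda$ is covariant and has positive energy; compare [PS].
* **Positive energy.** The state $\omega(W(f))=e^{-\|f\|^2}$ is Lorentz invariant, factorial and not Fock.
* **The size of $\Gamma$.** Put a rotation-invariant two-photon vector in each shell $2^{-m-1}\le\rho<2^{-m}$, $m\ge0$. The product state is pure, rotation invariant, of finite energy and not Fock.

Theorem C concerns the asymptotic description of charged sectors, with an arbitrary background. I do not derive that description from axioms for interacting QED; Corollary E is what I prove without it. The results do not contradict the covariance that Buchholz and Roberts [BR] postulate for charge classes on a lightcone, because that postulate does not require a factorial representation on all of Minkowski space.
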